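\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mA}{\bm{A}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\ones}{\bm{1}}
\newcommand{\zeros}{\bm{0}}
\DeclareMathOperator{\nnz}{nnz}

\title{Approximating $q\rightarrow p$ Norms of Non-Negative Matrices:\\
A Short Proof via Power Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Objois and Vladu that, for
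$q\geq p\geq 1$, the $\ell_{q\rightarrow p}$-norm of a non-negative matrix
$\mA\in\rr^{m\times n}$ can be approximated within a factor $1-\epsilon$ in time
$\widetilde{O}(\nnz(\mA)/(q\epsilon))$. We show that the classical power
iteration [Boyd '74], started at the all-ones vector, needs at most
$1+\ln(n)/(q\epsilon)$ steps. The proof bounds the norm of the last iterate from
below by monotonicity and from above by H\"older's inequality. It uses no step
size, threshold or binary search.

We also recover the infeasibility certificates of Objois and Vladu, and we
shorten the analysis of their own algorithm.
\end{abstract}

\section{Introduction}

For $p,q\geq 1$, the $\ell_{q\rightarrow p}$-norm of $\mA\in\rr^{m\times n}$ is
\[
  \norm{\mA}_{q\rightarrow p}=\max_{\vx\neq\zeros}f(\vx),
  \qquad\text{where}\qquad
  f(\vx)=\frac{\norm{\mA\vx}_p}{\norm{\vx}_q}.
\]
The choice $p=q=2$ gives the largest singular value. Other exponents arise in
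robust optimization~\cite{Ste05} and in oblivious routing~\cite{BV11}. Computing
the norm is NP-hard in general, but the problem is tractable when $\mA$ is
non-negative and $q\geq p$~\cite{Ste05,BV11}. For this case Objois and
Vladu~\cite{OV25} obtained a nearly-linear running time, by replacing the power
iteration with a new coordinate-scaling algorithm.

\subsection{Our Contributions}

We give a simpler, self-contained proof of their main theorem.\footnote{This is
Theorem~1 of~\cite{OV25}, stated formally there as Theorem~11. We use the
numbering of the March 2025 arXiv version. Its separate result on optimal
oblivious routings is not considered here.}

\begin{theorem}[\cite{OV25}; informal version of Theorem~\ref{thm:decision}]
\label{thm:intro}
Let $\mA$ be non-negative, $q\geq p\geq 1$, $0<\epsilon\leq 1/(2q)$ and
$V\geq 0$. In time $\widetilde{O}(\nnz(\mA)/(q\epsilon))$ one can either find
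$\vx$ with $f(\vx)\geq(1-\epsilon)V$ or certify that
$\norm{\mA}_{q\rightarrow p}<V$.
\end{theorem}

Our proof shows that the power iteration is already fast enough. Within
$1+\ln(n)/(q\epsilon)$ steps it finds a $(1-\epsilon)$-approximate maximizer of
$f$, without being given $V$ (Corollary~\ref{cor:optimization}). This is slightly
better than the $O(\frac{1}{q\epsilon}\log\frac{n}{q\epsilon})$ iterations
of~\cite{OV25}. No irreducibility or spectral gap is assumed.

The statement in~\cite{OV25} names a particular algorithm, which certifies
infeasibility with a particular kind of vector. We cover both points. The power
iteration yields a certificate of the same kind (Lemma~\ref{lem:witness}), and
the theorem for the original algorithm also has a short proof
(Theorem~\ref{thm:scaling}). Neither is needed for Theorem~\ref{thm:intro}.

\subsection{Our Techniques}

The argument of~\cite{OV25} has three parts. A convexity estimate and a
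telescoping sum show that the iterate is good once its norm is large (their
Lemma~6 and Corollary~7). A Collatz--Wielandt bound, quoted from~\cite{BV11},
supplies a coordinate of high potential (their Lemma~8). A second invariant shows
that this coordinate was scaled in every iteration (their Lemma~9 and
Corollary~10). A step size and a threshold are tuned to make the parts fit, and a
binary search with varying precision then removes the guess $V$.

We replace these parts by two bounds on a single number. Suppose that
$\norm{\mA}_{q\rightarrow p}=1$, and let $\vz\geq\zeros$ be a unit vector
attaining the norm. With the right scalar factor, a step of the power iteration
preserves the coordinatewise order and fixes $\vz$. Since $\ones\geq\vz$, all
iterates started from $\ones$ dominate $\vz$, so their $\ell_q$-norm never falls
below $1$. On the other hand, as long as $f$ stays below $1-\epsilon$, H\"older's
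inequality shows that each step multiplies this norm by at most $1-\epsilon$. The
norm starts at $n^{1/q}$, so this can last for at most $\ln(n)/(q\epsilon)$
steps.

We never show that the iterates approach $\vz$. This is why small or zero
coordinates of $\vz$ cost nothing.

\subsection{Related Works}

The iteration is due to Boyd~\cite{Boy74}. The H\"older estimate we use is half
of the classical proof that $f$ does not decrease along it~\cite{Boy74,Hig92}.
Bhaskara and Vijayaraghavan~\cite{BV11} proved a polynomial bound for
non-negative matrices, quoted in~\cite{OV25} as
$\widetilde{O}(n(n+m)^2/\epsilon)$ steps. Gautier, Hein and Tudisco~\cite{GHT20}
proved geometric convergence under a contraction hypothesis. Recently, Pirazzini
and Spielman~\cite{PS26} gave an interior point method with running time
$\widetilde{O}(\nnz(\mA)^{3/2}\log(1/\epsilon))$. They list~\cite{OV25} as the
fastest method at low accuracy.

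Comparing an orbit with an eigenvector is a standard device of nonlinear
Perron--Frobenius theory. So is taking the minimum along an orbit, which we
borrow from Gaubert and Gunawardena~\cite{GG04} for Lemma~\ref{lem:witness}.
Allamigeon, Gaubert, Katz and Skomra~\cite{AGKS22} use such comparisons to bound
value iteration for games by $O(R/\epsilon)$ steps, where $R$ measures the size
of approximate sub- and super-eigenvectors. What we add is that a one-sided
comparison, combined with the H\"older estimate, gives a good vector after a
number of steps that is independent of the entries of $\mA$. For $p=q=2$ this is
the familiar gap-free bound for the power method.

In the variables $\vu=\vx^q$, Boyd's iteration is a multiplicative gradient
method with exponent $q/(q-1)$. General $O(\log(n)/T)$ error bounds after $T$
steps of such methods are due to Zhao~\cite{Zha22} and to Chu and
Li~\cite{CL26}. The latter paper allows general exponents, and works through
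Hessian inequalities, convex conjugates and mirror descent. Matrix norms are not
among its applications, but we expect that our rate can also be derived from it.
We use none of these results.

\section{Preliminaries}

\subsection{Notations}

Throughout, $\mA\in\rr^{m\times n}$ is non-negative, $q\geq p\geq 1$ are real,
and $\sigma=\norm{\mA}_{q\rightarrow p}$. For $q>1$ we write $q^*=q/(q-1)$.
Inequalities, powers and minima of vectors are coordinatewise, and $0^0=1$. The
case $\mA=\zeros$ is trivial, and zero rows and columns can be deleted, so we
assume there are none. Then $m$ and $n$ are at most $\nnz(\mA)$, the number of
nonzero entries.

Time is measured in operations on real numbers, with a real power counting as one
operation. The bound of~\cite{OV25} contains a term $m\log p$, which leaves room
to charge an extra $O(\log p)$ for each entry of $(\mA\vx)^{p-1}$. We keep this
term in Theorems~\ref{thm:decision} and~\ref{thm:scaling}, which hold with or
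without that charge.

\subsection{Power Iteration}

For $\vx\geq\zeros$, define
\[
  G(\vx)=\norm{\mA\vx}_p^{\,q-p}\,\mA^T(\mA\vx)^{p-1}
  \qquad\text{and, if $q>1$,}\qquad
  S(\vx)=G(\vx)^{1/(q-1)}.
\]
Both maps send positive vectors to positive vectors and take time $O(\nnz(\mA))$
to evaluate. Up to a scalar, $S$ is Boyd's step. The factor
$\norm{\mA\vx}_p^{q-p}$, which also appears in the potentials of~\cite{OV25},
makes $S$ homogeneous of degree one. We need three standard facts.

\begin{lemma}\label{lem:basic}
Let $\vx\geq\zeros$.
\begin{enumerate}
\item[(a)] If $\vy\geq c\vx$ with $c>0$, then $G(\vy)\geq c^{q-1}G(\vx)$. For
  $q>1$ this reads $S(\vy)\geq c\,S(\vx)$.
\item[(b)] For all $\vy\in\rr^n$,
  $\langle G(\vx),\vy\rangle\leq\norm{\mA\vx}_p^{q-1}\norm{\mA\vy}_p$, with
  equality if $\vy=\vx$.
\item[(c)] There is $\vz\geq\zeros$ with $\norm{\vz}_q=1$ such that
  $G(\vz)_i=\sigma^q\vz_i^{q-1}$ whenever $\vz_i>0$.
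\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\mA$ and the exponents $q-p$ and $p-1$ are non-negative.
Part (b) is H\"older's inequality
$\langle(\mA\vx)^{p-1},\mA\vy\rangle\leq\norm{\mA\vx}_p^{p-1}\norm{\mA\vy}_p$.
For (c), let $\vz$ maximize $f$ on the unit $\ell_q$-sphere. Since
$|\mA\vz|\leq\mA|\vz|$, we may take $\vz\geq\zeros$. By (b), the function
$\vy\mapsto\sigma^q\norm{\vy}_q-\langle G(\vz),\vy\rangle$ is non-negative on
$\rr^n$ and vanishes at $\vz$. If $\vz_i>0$, its $i$th partial derivative at
$\vz$ is $\sigma^q\vz_i^{q-1}-G(\vz)_i$, which must therefore be zero.
\end{proof}

\section{The Power Iteration Runs in Nearly-Linear Time}

\begin{theorem}\label{thm:rate}
Let $q>1$, $\vx^{(0)}=\ones$ and $\vx^{(t+1)}=S(\vx^{(t)})$. Let $T\geq 1$ and
$\rho=\max_{0\leq t\leq T}f(\vx^{(t)})$. Then
\begin{equation}\label{eq:main}
  \sigma^{q^*T}\;\leq\;\norm{\vx^{(T)}}_q\;\leq\;n^{1/q}\rho^{q^*T}.
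\end{equation}
In particular, $\rho\geq n^{-1/(qq^*T)}\sigma$.
\end{theorem}

\begin{proof}
The vector $\vz$ of Lemma~\ref{lem:basic}(c) satisfies $\vx^{(0)}\geq\vz$ and
$S(\vz)\geq\sigma^{q^*}\vz$. By Lemma~\ref{lem:basic}(a) and induction,
$\vx^{(t)}\geq\sigma^{q^*t}\vz$. Taking norms gives the first inequality.

For $t<T$, put $\vx=\vx^{(t)}$ and $\vy=\vx^{(t+1)}$. Since $\vy^{q-1}=G(\vx)$,
Lemma~\ref{lem:basic}(b) gives
\[
  \norm{\vy}_q^q=\langle G(\vx),\vy\rangle
  \leq\norm{\mA\vx}_p^{q-1}\norm{\mA\vy}_p
  \leq\rho^q\norm{\vx}_q^{q-1}\norm{\vy}_q .
\]
Thus $\norm{\vy}_q\leq\rho^{q^*}\norm{\vx}_q$. As $\norm{\vx^{(0)}}_q=n^{1/q}$,
the second inequality follows.
\end{proof}

\begin{algorithm}[H]
\caption{Power iteration from the all-ones vector}\label{alg:power}
\begin{algorithmic}
\State \textbf{if} $q=1$ \textbf{then return} the standard basis vector of a
  column with the largest sum
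\State $T\gets 1+\lfloor\ln(n)/(q\epsilon)\rfloor$, \quad $\vx^{(0)}\gets\ones$
\State \textbf{for} $t=0,\dots,T-1$ \textbf{do} $\vx^{(t+1)}\gets S(\vx^{(t)})$
\State \textbf{return} the vector among $\vx^{(0)},\dots,\vx^{(T)}$ with the
  largest value of $f$
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor:optimization}
For every $0<\epsilon<1$, Algorithm~\ref{alg:power} returns $\vx$ with
$f(\vx)\geq(1-\epsilon)\sigma$ in time
$O\bigl((1+\frac{\log n}{q\epsilon})\nnz(\mA)\bigr)$.
\end{corollary}

\begin{proof}
If $q=1$, then $p=1$ and $\sigma$ is the largest column sum. Otherwise apply
Theorem~\ref{thm:rate}, noting that
$n^{-1/(qq^*T)}\geq n^{-1/(qT)}\geq e^{-\epsilon}\geq 1-\epsilon$. Each
evaluation of $S$ or $f$ takes time $O(\nnz(\mA))$.
\end{proof}

By homogeneity, an implementation may normalize the iterates without changing the
values of $f$.

\section{From Approximate Optimization to Approximate Decision}
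\label{sec:decision}

The theorem of Objois and Vladu now follows from one comparison with $V$.

\begin{theorem}\label{thm:decision}
Let $\mA\in\rr^{m\times n}$ be non-negative, $q\geq p\geq 1$,
$0<\epsilon\leq 1/(2q)$ and $V\geq 0$. One can deterministically either find
$\vx$ with $f(\vx)\geq(1-\epsilon)V$ or certify that
$\norm{\mA}_{q\rightarrow p}<V$, in time
\begin{equation}\label{eq:time}
  O\left(\frac{1}{q\epsilon}\log\left(\frac{n}{q\epsilon}\right)
  \bigl(\nnz(\mA)+m\log p\bigr)\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $\vx$ be the output of Algorithm~\ref{alg:power}. If
$f(\vx)\geq(1-\epsilon)V$, return it. Otherwise
$(1-\epsilon)\sigma\leq f(\vx)<(1-\epsilon)V$, which proves $\sigma<V$. Since
$q\epsilon\leq 1/2$, the number of steps is $O(\log(2n)/(q\epsilon))$, and
$2n\leq n/(q\epsilon)$.
\end{proof}

This completes the proof of the main result. The rest of the paper treats the
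specific certificate and the specific algorithm of~\cite{OV25}.

\subsection{An Explicit Certificate}

Following~\cite{OV25}, define the \emph{potentials} of a vector $\vw>\zeros$ by
$\Phi(\vw)_i=G(\vw)_i/\vw_i^{q-1}$. Their certificate of infeasibility is a
positive vector whose potentials are all below $V^q$. It can be checked with one
evaluation of $G$. Its validity is the Collatz--Wielandt bound
of~\cite[Lemma~3.3]{BV11}, for which we include the classical proof.

\begin{lemma}\label{lem:cw}
Every $\vw>\zeros$ satisfies $\max_i\Phi(\vw)_i\geq\sigma^q$.
\end{lemma}

\begin{proof}
Take $\vz$ from Lemma~\ref{lem:basic}(c) and the largest $c$ with $\vw\geq c\vz$.
Then $\vw_k=c\vz_k>0$ for some $k$, and Lemma~\ref{lem:basic}(a) gives
$G(\vw)_k\geq c^{q-1}G(\vz)_k=\sigma^q\vw_k^{q-1}$.
\end{proof}

The power iteration produces such a certificate by the construction
of~\cite{GG04}.

\begin{lemma}\label{lem:witness}
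Let $\vx$ be the output of Algorithm~\ref{alg:power} and $\rho=f(\vx)$. Within
the same time bound one can compute $\vw>\zeros$ whose potentials are at most
$(\rho/(1-\epsilon))^q$. In particular, they are all below $V^q$ when
$\rho<(1-\epsilon)V$.
\end{lemma}

\begin{proof}
If $q=1$, the potentials are the column sums, so $\vw=\ones$ works. Otherwise put
\[
  \lambda=n^{1/(qT)}\rho^{q^*},\qquad
  \vy^{(t)}=\lambda^{-t}\vx^{(t)},\qquad
  \vw=\min_{0\leq t<T}\vy^{(t)} .
\]
A second pass over the iterates computes $\vw$. By~\eqref{eq:main},
$\norm{\vy^{(T)}}_q\leq 1$, so $\vy^{(T)}\leq\ones=\vy^{(0)}$. Since $S$ is
monotone and homogeneous,
\[
  S(\vw)\leq\min_{0\leq t<T}S(\vy^{(t)})
  =\lambda\min_{1\leq t\leq T}\vy^{(t)}\leq\lambda\vw .
\]
Hence $\Phi(\vw)_i\leq\lambda^{q-1}\leq n^{1/T}\rho^q\leq(e^{\epsilon}\rho)^q
\leq(\rho/(1-\epsilon))^q$ for all $i$.
\end{proof}

\subsection{The Coordinate-Scaling Algorithm}

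Lemma~\ref{lem:basic} also gives a short analysis of the algorithm
of~\cite{OV25}, with its parameters unchanged. Objois and Vladu observed that a
coordinate of high potential has been scaled in every iteration. The same
reasoning shows that a coordinate of low potential has never been scaled. This
lets us bound $f$ directly at the last iterate, without their convexity estimate,
progress invariant or telescoping sum. The proof is in
Appendix~\ref{app:scaling}.

\begin{theorem}[Theorem 11 of~\cite{OV25}]\label{thm:scaling}
Under the hypotheses of Theorem~\ref{thm:decision}, Algorithm~\ref{alg:scaling}
stops in time~\eqref{eq:time}. It either returns $\vx$ with
$f(\vx)\geq(1-\epsilon)V$ or certifies that $\norm{\mA}_{q\rightarrow p}<V$.
\end{theorem}

\begin{algorithm}[H]
\caption{Coordinate scaling (Algorithm 1 of~\cite{OV25})}\label{alg:scaling}
\begin{algorithmic}
\State $\vx\gets n^{-1/q}\ones$, \quad $\alpha\gets\epsilon/8$, \quad
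  $\theta\gets((1-\epsilon/4)V)^q$
\While{$f(\vx)<(1-\epsilon)V$}
  \State simultaneously multiply by $1+\alpha$ every $\vx_i$ with
    $\Phi(\vx)_i\geq\theta$
  \State \textbf{if} $\max_i\Phi(\vx)_i<V^q$ \textbf{then return} ``infeasible''
\EndWhile
\State \textbf{return} $\vx$
\end{algorithmic}
\end{algorithm}

\begin{thebibliography}{AGKS22}

\bibitem[AGKS22]{AGKS22}
X.~Allamigeon, S.~Gaubert, R.~D.~Katz and M.~Skomra.
Universal complexity bounds based on value iteration for stochastic mean payoff
games and entropy games. arXiv:2206.09044, 2022.

\bibitem[Boy74]{Boy74}
D.~W.~Boyd. The power method for $\ell^p$ norms.
\emph{Linear Algebra Appl.} 9:95--101, 1974.

\bibitem[BV11]{BV11}
A.~Bhaskara and A.~Vijayaraghavan. Approximating matrix $p$-norms.
In \emph{SODA}, 2011. arXiv:1001.2613.

\bibitem[CL26]{CL26}
C.-N.~Chu and Y.-H.~Li. Multiplicative gradient method for log-homogeneous
optimization: a unified mirror-descent framework. arXiv:2610.16335, 2026.

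\bibitem[GG04]{GG04}
S.~Gaubert and J.~Gunawardena. The Perron--Frobenius theorem for homogeneous,
monotone functions. \emph{Trans. Amer. Math. Soc.} 356:4931--4950, 2004.

\bibitem[GHT20]{GHT20}
A.~Gautier, M.~Hein and F.~Tudisco. Computing the norm of nonnegative matrices
and the log-Sobolev constant of Markov chains. arXiv:2002.02447, 2020.

\bibitem[Hig92]{Hig92}
N.~J.~Higham. Estimating the matrix $p$-norm.
\emph{Numer. Math.} 62:539--555, 1992.

\bibitem[OV25]{OV25}
\'E.~Objois and A.~Vladu. Approximating $q\rightarrow p$ norms of non-negative
matrices in nearly-linear time. arXiv:2503.19553, 2025. Conference version in
\emph{STACS 2026}, LIPIcs 364, article 69.

\bibitem[PS26]{PS26}
M.~Pirazzini and D.~A.~Spielman. A fast and accurate algorithm for the
$p\rightarrow q$ norm of sparse non-negative matrices. arXiv:2611.09601, 2026.

\bibitem[Ste05]{Ste05}
D.~Steinberg. \emph{Computation of matrix norms with applications to robust
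optimization}. Master's thesis, Technion, 2005.

\bibitem[Zha22]{Zha22}
R.~Zhao. The generalized multiplicative gradient method for a class of convex
optimization problems over symmetric cones. arXiv:2207.13198, 2022.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:scaling}}\label{app:scaling}

\begin{proof}
A returned vector is correct by the loop condition, and the answer ``infeasible''
is correct by Lemma~\ref{lem:cw}. An iteration takes time
$O(\nnz(\mA)+m\log p)$. It therefore suffices to show that there are at most
$T=\lceil\frac{16}{q\epsilon}\ln\frac{4n}{q\epsilon}\rceil$ iterations. We may
assume $V>0$.

Put $\beta=(1+\alpha)^{q-1}$. Since $(1-\epsilon/4)(1+\alpha)<1$ and
$(1-\epsilon/4)/(1+\alpha)\geq 1-\epsilon/2$, we have
\[
  \beta\theta<V^q
  \qquad\text{and}\qquad
  \theta/\beta\geq(1-\epsilon/2)^qV^q .
\]
By Lemma~\ref{lem:basic}(a), an iteration multiplies each $G(\vx)_i$ by a factor
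in $[1,\beta]$. So a potential that is at least $\theta$ is multiplied by a
factor in $[1/\beta,1]$, and a potential below $\theta$ by a factor in
$[1,\beta]$. Hence a potential that is above $\beta\theta$ after an iteration was
above $\beta\theta$ before it, and one that is below $\theta/\beta$ after an
iteration was below $\theta/\beta$ before it. By backward induction, coordinates
of the first kind have been scaled in every iteration, and coordinates of the
second kind in none.

Suppose that iteration $T$ ends at $\vx$ without the answer ``infeasible''. Then
some potential is at least $V^q>\beta\theta$, so its coordinate was scaled $T$
times. Using $\ln(1+\alpha)\geq\epsilon/16$, we get
\[
  \norm{\vx}_q^q\geq\frac{(1+\alpha)^{qT}}{n}\geq\frac{4}{q\epsilon}.
\]
The coordinates with potential below $\theta/\beta$ still equal $n^{-1/q}$, so
they contribute at most $1$ to $\norm{\vx}_q^q$. The equality case of
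Lemma~\ref{lem:basic}(b) now gives
\[
  f(\vx)^q=\frac{\sum_i\Phi(\vx)_i\,\vx_i^q}{\norm{\vx}_q^q}
  \geq\frac{\theta}{\beta}\left(1-\frac{q\epsilon}{4}\right)
  \geq(1-\epsilon/2)^{2q}\,V^q\geq\bigl((1-\epsilon)V\bigr)^q .
\]
Here we used $(1-\epsilon/2)^q\leq e^{-q\epsilon/2}\leq 1-q\epsilon/4$, which
holds because $q\epsilon\leq 1/2$. Thus the loop exits.
\end{proof}

\end{document}
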